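\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{Asphericity and hyperfiniteness of boundary actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an aspherical graphical presentation with finite components, finite relative Dehn function and hyperbolic coned-off Cayley graph. We prove that the action of the group on the boundary of this graph is hyperfinite. No small cancellation is assumed, and none of the hypotheses on the presentation can be omitted. The theorem applies under each of the conditions $Gr(6)$, $Gr(4)$--$T(4)$ and $Gr(3)$--$T(6)$, and extends to weakly acylindrical actions on contractible $2$-complexes with a linear isoperimetric inequality. We also prove that every acylindrical action on a countable hyperbolic graph has a measure-hyperfinite boundary action.
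\end{abstract}

\section{Introduction}

Classification problems can be compared by regarding them as Borel equivalence relations. Among relations with countable classes, the first level above those with complete invariants consists of the \emph{hyperfinite} ones, the increasing unions of finite Borel equivalence relations. Actions on Gromov boundaries give many natural relations for which one expects hyperfiniteness. We call an action hyperfinite when its orbit equivalence relation is.

The case of free groups follows from the work of Dougherty, Jackson and Kechris \cite{DJK}. Cubulated hyperbolic groups were treated by Huang, Sabok and Shinko \cite{HSS}, and all hyperbolic groups by Marquis and Sabok \cite{MS}, with a second proof by Naryshkin and Vaccaro \cite{NV}. Further results concern arc and curve graphs \cite{PS}, relatively hyperbolic groups \cite{Kar}, trees \cite{KOSS} and tree decompositions \cite{KM}. Oyakawa \cite{Oya} showed that every countable acylindrically hyperbolic group has some non-elementary acylindrical action on a hyperbolic Cayley graph whose boundary action is hyperfinite.

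The work closest to ours is that of Karpinski, Osajda and Oyakawa \cite{KOO}. Let $\langle S\mid\Gamma\rangle$ be a graphical presentation of a group $G$, and let $X$ be its Cayley graph. The images in $X$ of the components of $\Gamma$ are the \emph{relators}, and turning each relator into a clique gives the \emph{coned-off Cayley graph} $Y$ of Gruber and Sisto \cite{GS}. The main theorem of \cite{KOO} says that $G\curvearrowright\partial Y$ is hyperfinite if $\Gamma$ satisfies $C'(1/10)$, has finite components, and is \emph{extremely fine}: the number of simple closed paths through an edge is uniformly bounded. That paper poses two questions.

\begin{ques}\label{q:acyl}
Does every acylindrical action of a countable group on a hyperbolic Cayley graph induce a hyperfinite boundary action?
\end{ques}

\begin{ques}\label{q:fine}
Can extreme fineness be removed from the theorem above?
\end{ques}

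We remove both extreme fineness and the small cancellation hypothesis. Call a presentation \emph{aspherical} if attaching a cone to each relator makes $X$ contractible. Its \emph{relative Dehn function} $D(n)$ is the number of relators needed to fill closed paths made of $n$ parts, each an edge or a path in a relator. Section \ref{s:systems} has the precise definitions.

\begin{mainthm}
Let $G=\langle S\mid\Gamma\rangle$ be an aspherical graphical presentation, with $S$ and $\Gamma$ countable, such that $D(n)<\infty$ for all $n$ and $Y$ is hyperbolic. Suppose that the components of $\Gamma$ are finite or, more generally, that the action of $G$ is weakly acylindrical. Then $G\curvearrowright\partial Y$ is hyperfinite.
\end{mainthm}

Weak acylindricity asks only that relators which contain cycles and lie far apart have finite common stabilizer. The distinction from acylindricity matters, since the action on $Y$ need not be acylindrical even under small cancellation \cite[Section 3]{GS}. The theorem becomes false if one omits asphericity, or the finiteness of $D$, or weak acylindricity (Proposition \ref{p:sharp}). It covers all three non-positively curved small cancellation conditions.

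\begin{cor}\label{c:sc}
Let $S$ and $\Gamma$ be countable, and let $\Gamma$ satisfy $Gr(6)$, $Gr(4)$--$T(4)$ or $Gr(3)$--$T(6)$. Suppose that its components are finite, or that the action is weakly acylindrical. If $Y$ is hyperbolic, then $G\curvearrowright\partial Y$ is hyperfinite.
\end{cor}

The graph $Y$ is hyperbolic under $Gr(7)$ \cite[Theorem 3.1]{GS}, hence under $C'(1/6)$. So Question \ref{q:fine} has a positive answer. Our proof does not use freeness of the action on $X$, and it also answers Question \ref{q:acyl} in dimension two.

\begin{cor}\label{c:complex}
Let a countable group $G$ act on a countable contractible $2$-dimensional simplicial complex with a linear isoperimetric inequality. If any two sufficiently distant vertices have finite common stabilizer, then the action on the Gromov boundary of the $1$-skeleton is hyperfinite.
\end{cor}

We do not settle Question \ref{q:acyl} in general, but we show that the answer is always positive up to null sets.

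\begin{thm}\label{t:measure}
Let a countable group $G$ act acylindrically on a countable connected hyperbolic graph $Y$. For every Borel probability measure $\mu$ on $\partial Y$, the orbit equivalence relation is hyperfinite on a $\mu$-conull Borel set.
\end{thm}

As in \cite{MS,NV,Oya,KOO}, we prove the Main Theorem by comparing the orbit relation with tail equivalence up to finite index. Those papers obtain the index bound from bottlenecks of bounded size in bundles of geodesics. We have no description of geodesics, so we construct bottlenecks differently. By asphericity, each relator sorts the paths passing near it into ``sides'', and two nearby geodesics are on different sides of boundedly many relators per unit length. This places the geodesics in a bounded subset of a Hilbert space. We take approximate circumcenters and average over scales, as in proofs of boundary amenability \cite{Ada,Kai}. After doing this twice, we obtain a random geodesic whose side of a relator hardly depends on the endpoints. If this side is noticeably random for infinitely many relators on the way to $\xi\in\partial Y$, those relators are the bottlenecks. Otherwise, majority vote defines a $1$-chain running to $\xi$ which is canonical up to a finite error.

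\section{Preliminaries}

\subsection{Hyperbolic graphs and their boundaries}

Let $Y$ be a countable connected graph with vertex set $V$, metric $d$, balls $B(x,n)$ and Gromov product $(x,y)_z$. The distance between two sets is the least distance between their points. We assume that $Y$ is \textbf{$\delta$-hyperbolic} for an integer $\delta\geq1$: on geodesics from $z$ to $x$ and from $z$ to $y$, points at the same distance $t\le(x,y)_z$ from $z$ are at most $\delta$ apart. The Gromov boundary $\partial Y$ is Polish \cite[Lemma 4.1]{Oya}. The quantity $(x,\xi)_y=\liminf_{z\to\xi}(x,z)_y$ is a Borel function of $\xi\in\partial Y$.

There is an integer $\kappa_0=\kappa_0(\delta)\geq1$ such that every $x\in V$ is joined to every $\xi\in\partial Y$ by a \textbf{ray}. By this we mean a sequence of vertices $\gamma(0)=x,\gamma(1),\dots$ converging to $\xi$ with $\big|d(\gamma(s),\gamma(t))-|s-t|\big|\le\kappa_0$; see \cite[Remark 2.16]{KB}.

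Given an integer $L$, a \textbf{segment} is a geodesic $\sigma\colon\{-L,\dots,L\}\to V$. Put $d(\sigma,\sigma')=\max_td(\sigma(t),\sigma'(t))$ for two segments. Let $\Sigma(x,\xi)$ be the set of segments with
\[
d(x,\sigma(-L))<d(x,\sigma(L))\qquad\text{and}\qquad(x,\xi)_{\sigma(\pm L)}\le4\kappa_0.
\]
A segment $\sigma$ \textbf{follows} a ray $\gamma$ \textbf{at time} $t\geq L$ if $d(\sigma(i),\gamma(t+i))\le\kappa$ for all $|i|\le L$. Here $\kappa=\kappa(\delta)\geq\kappa_0$ is an integer so large that the following standard consequences of thinness of triangles hold for all $L\geq\kappa$.

\begin{itemize}
\item[(H1)] If $d(\sigma,\sigma')\le k$, there is an integer $s$ with $|s|\le k$ such that $d(\sigma(t),\sigma'(t+s))\le2\delta$ for $|t|\le L-2k$.
\item[(H2)] Let $\gamma,\gamma'$ be rays to $\xi$ from $o,x$ respectively, and put $m=\lfloor(x,\xi)_o\rfloor$, $m'=\lfloor(o,\xi)_x\rfloor$. Then $d(\gamma(m+t),\gamma'(m'+t))\le\kappa$ for $t\geq0$. Moreover, $d(o,x)-\kappa\le m+m'\le d(o,x)$ and $m'\le d(x,\gamma)+\kappa$.
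\item[(H3)] Let $\gamma$ be a ray from $x$ to $\xi$. Every member of $\Sigma(x,\xi)$ follows $\gamma$ at some time, and for each $t\geq L$ some member follows $\gamma$ at time $t$.
\end{itemize}

\subsection{Descriptive set theory}

We write $E_G$ for an orbit equivalence relation. Two sequences are \textbf{tail equivalent} if they agree after deleting finitely many initial terms from each. We use the following facts.

\begin{prop}\label{p:dst}
Let $E$ be a countable Borel equivalence relation on a standard Borel space $Z$.
\begin{enumerate}
\item If $E$ is the preimage of tail equivalence under a Borel map $Z\to\Omega^{\N}$, with $\Omega$ standard Borel, then $E$ is hyperfinite \cite[Theorems 5.1 and 8.1]{DJK}.
\item If $E'\subset E$ is hyperfinite and each $E$-class contains finitely many $E'$-classes, then $E$ is hyperfinite \cite[Proposition 1.3]{JKL}.
\item If $Z$ is covered by countably many Borel sets on which $E$ is hyperfinite, then $E$ is hyperfinite \cite[Proposition 1.3]{JKL}.
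\end{enumerate}
\end{prop}

\subsection{Relator systems and graphical presentations}\label{s:systems}

A \textbf{relator system} $(X,\cR)$ is a countable connected graph $X$, possibly with loops and multiple edges, together with a countable set $\cR$ of connected subgraphs, called \textbf{relators}. Its \textbf{coned-off graph} $Y$ has the same vertices as $X$, two of them being adjacent if they are adjacent in $X$ or lie in a common relator. All distances are measured in $Y$.

A path in $X$ is \textbf{elementary} if it is an edge or lies in a relator. A \textbf{lift} of a path in $Y$ is obtained by replacing each of its edges with an elementary path having the same endpoints. We regard paths in $X$ as integral $1$-chains, write $p(e)$ for the coefficient of an edge $e$ in a chain $p$, and write $Z_1$ for groups of $1$-cycles.

\begin{defn}
The system is \textbf{aspherical} if the natural map $\bigoplus_{\Theta\in\cR}Z_1(\Theta)\to Z_1(X)$ is an isomorphism. We then write $z=\sum_\Theta z_\Theta$ for the decomposition of a cycle.

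The \textbf{area} of a cycle $z$ is the least $k$ such that $z\in Z_1(\Theta_1)+\dots+Z_1(\Theta_k)$ for some relators $\Theta_i$. The \textbf{relative Dehn function} $D(n)$ is the supremum of the areas of closed paths made of at most $n$ elementary paths.

An action on $X$ preserving $\cR$ is \textbf{weakly acylindrical} if there is $d_0$ such that any two vertices, and any two relators which are not trees, have finite common stabilizer whenever their distance is at least $d_0$.
\end{defn}

Let $\Gamma$ be a countable graph whose edges are oriented and labeled by a countable set $S$. The group $G=\langle S\mid\Gamma\rangle$ has the labels of closed paths in $\Gamma$ as defining relations. Its relator system consists of $X=\mathrm{Cay}(G,S)$ and the images of the label-preserving maps from components of $\Gamma$ to $X$. Attaching a cone to each relator gives a simply connected $2$-complex, which is contractible exactly when the system is aspherical. As $G$ acts freely on the vertices, the action is weakly acylindrical if the components of $\Gamma$ are finite. It is also weakly acylindrical if the action on $Y$ is acylindrical.

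\section{Hyperfiniteness on the boundary of the coned-off graph}

The Main Theorem is a special case of the following statement.

\begin{thm}\label{t:general}
Let a countable group $G$ act weakly acylindrically on an aspherical relator system with $D(n)<\infty$ for all $n$. If the coned-off graph $Y$ is hyperbolic, then $G\curvearrowright\partial Y$ is hyperfinite.
\end{thm}

\subsection{Criteria for hyperfiniteness}

In this subsection $G$ is a countable group acting on any countable connected hyperbolic graph $Y$, and $Z\subset\partial Y$ is an invariant Borel set. A map defined on $V\times Z$ is \textbf{natural} if it is Borel and $G$-equivariant.

Let $\cO$ be a countable $G$-set whose members are equivariantly assigned nonempty sets of vertices of diameter at most some constant $\Delta$. Distances to members of $\cO$ refer to these sets. We call $\cO$ \textbf{admissible} if any two sufficiently distant members have finite common stabilizer.

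\begin{lem}\label{l:seq}
Let $\cO$ be admissible, and let $(F_n(x,\xi))_{n\in\N}$ be a natural sequence of finite subsets of $\cO$ with unbounded union. Suppose that for each $\xi\in Z$ these sequences lie in finitely many tail classes as $x$ varies. Then $E_G|Z$ is hyperfinite.
\end{lem}

\begin{proof}
Let $T_n=F_n\cup\dots\cup F_k$, where $k\geq n$ is least such that this set has finite stabilizer. Such a $k$ exists by admissibility, and the passage from $(F_n)$ to $(T_n)$ preserves tail equivalence. Fix a Borel linear order on $Z$, and a representative $T^0$ of the orbit of each finite set $T\subset\cO$ with finite stabilizer. The map $\psi(T,\xi)=\min\{g\xi:gT=T^0\}$ is Borel and $G$-invariant.

Fix $o\in V$ and put $\Phi(\xi)=(\psi(T_n(o,\xi),\xi))_n\in Z^{\N}$. Let $E'$ be the preimage of tail equivalence under $\Phi$. All entries of $\Phi(\xi)$ lie in $G\xi$, so $E'\subset E_G$, and $E'$ is hyperfinite by Proposition \ref{p:dst}(1). Since $\Phi(g^{-1}\xi)=(\psi(T_n(go,\xi),\xi))_n$, each orbit contains finitely many $E'$-classes. Apply Proposition \ref{p:dst}(2).
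\end{proof}

When a ray from $o$ is under discussion, we write $|A|=d(o,A)$.

\begin{lem}\label{l:marks}
Let $\cO$ be admissible, let $c\geq\kappa$ and $\Lambda\geq1$, and let $\cM(x,\xi)\subset\cO$ be natural. Suppose that for every ray $\gamma$ from a vertex $o$ to a point $\xi\in Z$ there are sets $\cM^-\subset\cM^+\subset\cO$ such that:
\begin{itemize}
\item[(a)] $\cM^-$ is infinite, the members of $\cM^+$ are contained in the $c$-neighborhood of $\gamma$, and $\sup_t\#\{A\in\cM^+:|A|=t\}<\infty$;
\item[(b)] whenever $d(x,\gamma)\le2c$,
\[
\{A\in\cM^-:|A|\geq|x|+\Lambda\}\subset\cM(x,\xi)\subset\{A\in\cM^+:|A|>|x|\}.
\]
\end{itemize}
Then $E_G|Z$ is hyperfinite.
\end{lem}

\begin{proof}
Fix $\xi$. For nonempty $U\subset V$ put $\cM(U)=\bigcap_{x\in U}\cM(x,\xi)$, and let $f(U)$ be the set of members of $\cM(U)$ nearest to $U$. Define $F_0(x,\xi)=f(\{x\})$ and $F_{n+1}=f(U_n)$, where $U_n$ is the set of vertices of members of $F_n$. This is natural.

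Fix a ray $\gamma$ from $o$ to $\xi$. Points $y,y'$ in its $2c$-neighborhood satisfy $d(y,y')\le\big||y|-|y'|\big|+11c$. Let $U$ be a bounded subset of this neighborhood, and let $h(U)=\max_{y\in U}|y|$. By (a) and (b), $\cM(U)$ is nonempty, and its members satisfy
\[
0<|A|-h(U)\le d(U,A)\le|A|-h(U)+11c.
\]
Hence $f(U)$ is a nonempty finite subset of $\cM^+$, and
\begin{equation}\label{e:near}
|A|\le|A'|+11c\qquad\text{for all }A\in f(U),\ A'\in\cM(U).
\end{equation}
Thus the sets $F_n(o,\xi)$ are finite and nonempty, stay in the $c$-neighborhood of $\gamma$, and tend to infinity. The same holds for every starting vertex $x$ and a ray from $x$. By (H2), the sequence $F_n(x,\xi)$ therefore eventually lies in the $2c$-neighborhood of $\gamma$.

Let $A'\in\cM^-$ with $t=|A'|$ large in terms of $x$, and let $n$ be the last index with $h(U_n)\le t-\Lambda$. Then $A'\in\cM(U_n)$ and $h(U_{n+1})>t-\Lambda$. By \eqref{e:near},
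\[
F_{n+1}(x,\xi)\subset\{A\in\cM^+:\ t-\Lambda-\Delta-11c\le|A|\le t+11c\}.
\]
The set on the right has at most $K$ elements, with $K$ independent of $t$ and $x$. Among any $2^K+1$ of our sequences, two therefore share a term, and are then tail equivalent. Lemma \ref{l:seq} applies.
\end{proof}

\begin{lem}\label{l:comm}
Suppose that $V$ is admissible, and let $Q(x,\xi)\subset V$ be natural. Assume that each $Q(x,\xi)$ is infinite, meets every ball in a finite set, and lies in a bounded neighborhood of a ray to $\xi$. Assume also that $Q(x,\xi)\triangle Q(x',\xi)$ is always finite. Then $E_G|Z$ is hyperfinite.
\end{lem}

\begin{proof}
Fix $\xi$, and write $w\prec v$ if $(w,\xi)_v<(v,\xi)_w$. For $v,w$ in a fixed neighborhood of a ray to $\xi$, the difference $(v,\xi)_w-(w,\xi)_v$ equals $|v|-|w|$ up to a bounded error. So $h_x(v)=\#\{w\in Q(x,\xi):w\prec v\}$ is finite on $Q(x,\xi)$, and the level sets $F_n(x,\xi)=\{v\in Q(x,\xi):h_x(v)=n\}$ are finite. If $Q=Q(x,\xi)$ and $Q'=Q(x',\xi)$, then
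\[
h_x(v)-h_{x'}(v)=\#(Q\setminus Q')-\#(Q'\setminus Q)
\]
for all but finitely many $v\in Q\cap Q'$. Hence the sequences $(F_n(x,\xi))_n$ are all tail equivalent, and Lemma \ref{l:seq} applies.
\end{proof}

\subsection{Stable averages of geodesics}

For the rest of this section we assume the hypotheses of Theorem \ref{t:general}.

\begin{lem}\label{l:local}
Let $z$ be a closed path through a vertex $v$, made of at most $n$ elementary paths. If $z_\Theta\neq0$, then $d(v,\Theta)\le n+D(n)$.
\end{lem}

\begin{proof}
At most $D(n)$ relators $\Theta'$ have $z_{\Theta'}\neq0$. Let $U$ be the component of their union containing $\Theta$. The restriction of $z$ to the edges of $U$ is $\sum_{\Theta'\subset U}z_{\Theta'}$, which is nonzero by asphericity. So $U$ meets the path, and its diameter is at most $D(n)$.
\end{proof}

Let $\ell\geq\max\{2\delta,\kappa\}$ be an integer, to be chosen later, and consider segments with $L=20\ell+D(10\ell)$. Let $W(v,n)$ be the set of relators meeting $B(v,n)$. Let $\cP(\sigma,k)$ be the set of lifts of segments $\sigma'$ with $d(\sigma,\sigma')\le k$, where a lift is understood to remember its segment.

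For $p,p'\in\cP(\sigma,\ell)$, join their initial vertices, and their terminal vertices, by lifts of geodesics of $Y$. This closes $p-p'$ up to a cycle $z$. For $\Theta\in W(\sigma(0),\ell)$ put
\[
\omega_\Theta(p,p')=z_\Theta.
\]

\begin{lem}\label{l:omega}
There is an integer $M\geq1$, depending only on $\delta$ and $D$, such that the following hold for $p,p',p''\in\cP(\sigma,\ell)$ and $\Theta\in W(\sigma(0),\ell)$.
\begin{enumerate}
\item The cycle $\omega_\Theta(p,p')$ depends only on $\Theta,p,p'$, and $\omega_\Theta(p,p')+\omega_\Theta(p',p'')=\omega_\Theta(p,p'')$.
\item If an edge $e$ of $X$ meets $B(\sigma(0),\ell)$, then $p(e)-p'(e)=\sum_{\Theta\ni e}\omega_\Theta(p,p')(e)$.
\item If $\omega_\Theta(p,p')\neq0$, then $d(\Theta,\sigma)\le M$. For $1\le n\le\ell$, at most $Mn$ such relators belong to $W(\sigma(0),n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a closed path \emph{negligible} if it is made of at most $10\ell$ elementary paths and meets $B(\sigma(L),\ell)$ or $B(\sigma(-L),\ell)$. By Lemma \ref{l:local} and the choice of $L$, such a path has zero $\Theta$-component. Two choices of $z$ differ by negligible paths, as do the cycles on the two sides of the identity in (1). This proves (1). The joining paths miss $B(\sigma(0),\ell)$, which gives (2).

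For (3) we may assume, by (1) and after doubling $M$, that $p$ lifts $\sigma$. Let $p'$ lift $\sigma'$. Using (H1), join $\sigma(t)$ to $\sigma'(t+s)$ by a lift of a geodesic of length at most $2\delta$, for each $|t|\le L-2\ell$. This writes $z$ as a sum of two negligible paths and of closed paths $z_t$ through $\sigma(t)$, each made of at most $n_0=4\delta+2$ elementary paths. Each $z_t$ involves at most $D(n_0)$ relators, all within $n_0+D(n_0)$ of $\sigma(t)$. Both assertions follow.
\end{proof}

By (1), the condition $\omega_\Theta(p,p')=0$ is an equivalence relation on $\cP(\sigma,\ell)$. We call its classes the \textbf{sides} of $\Theta$. An \textbf{average} is a finitely supported probability measure $\alpha$ on $\cP(\sigma,\ell)$; we identify lifts with point masses. Write $\alpha_\Theta$ for the induced probability vector on the sides of $\Theta$. For $W\subset W(\sigma(0),\ell)$ put
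\[
\|\alpha-\beta\|_W^2=\sum_{\Theta\in W}\|\alpha_\Theta-\beta_\Theta\|_2^2.
\]
This is a Hilbert seminorm on the span of differences of averages. It increases with $W$, and its value is the same for every reference segment $\sigma$ for which it is defined. By Lemma \ref{l:omega}(3) and convexity,
\begin{equation}\label{e:diam}
\|\alpha-\beta\|^2_{W(\sigma(0),n)}\le2Mn\qquad(1\le n\le\ell).
\end{equation}

Let $\cB$ be a nonempty set of averages. The \textbf{variance} of a finite convex combination $\beta=\sum\lambda_i\beta_i$ of its members is $\sum\lambda_i\|\beta_i-\beta\|_W^2$. Let $v(\cB,W)$ be the supremum of these variances; it is at most the squared diameter of $\cB$. We call $\beta$ an \textbf{$\eta$-center} of $(\cB,W)$ if it is given by a combination of variance at least $v(\cB,W)-\eta$.

Order such pairs by inclusion in both coordinates. A \textbf{mean center} of an increasing chain $P_0\le\dots\le P_{N+1}$ of pairs is an average $\frac1N\sum_{j=1}^N\beta_j$, where $\beta_j$ is a $\frac1N$-center of $P_j$.

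\begin{lem}\label{l:center}
Let $P_j=(\cB_j,W_j)$ and $P'_j$, for $0\le j\le N+1$, be increasing chains with $P_{j-1}\le P'_j\le P_{j+1}$ for $1\le j\le N$. Any mean centers $\beta,\beta'$ of the two chains satisfy
\[
\|\beta-\beta'\|_{W_0}^2\le\frac{8v(P_{N+1})+4}N.
\]
\end{lem}

\begin{proof}
The combinations giving $\beta_j$ and $\beta_j'$ use members of $\cB_{j+1}$. With respect to $W_{j+1}$, both have variance at least $v(P_{j-1})-1/N$. The variance of their equal mixture is the mean of their variances plus $\frac14\|\beta_j-\beta_j'\|^2_{W_{j+1}}$. Therefore
\[
\|\beta_j-\beta_j'\|_{W_0}^2\le4\big(v(P_{j+1})-v(P_{j-1})+1/N\big).
\]
Sum over $j$ and use convexity.
\end{proof}

We apply this lemma twice. The first application replaces the linear bound \eqref{e:diam} by a constant, and the second makes that constant small.

\begin{prop}\label{p:stable}
Let $R\geq1$ be an integer and let $\eps>0$. For all sufficiently large $\ell\geq2R$, one can assign $G$-equivariantly to each segment $\sigma$ a nonempty set $\cA(\sigma)$ of averages supported on $\cP(\sigma,\ell/2)$ so that
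\[
\|\alpha-\alpha'\|_{W(\sigma(0),R)}\le\eps
\]
whenever $d(\sigma,\sigma')\le R$, $\alpha\in\cA(\sigma)$ and $\alpha'\in\cA(\sigma')$.
\end{prop}

\begin{proof}
Put $C=13\sqrt{\delta M}$, and choose $n$ with $(32C^2+4)/n\le\eps^2$. Let $r=(n+2)R$, $N=r^2$ and $\ell\geq20\delta Nr$. All lifts and relators below then lie in $\cP(\sigma,\ell/2)$ and $W(\sigma(0),\ell)$.

\emph{Step 1.} For $1\le t\le N$ consider the chain
\[
P_j(\sigma,t)=\big(\cP(\sigma,jr),\ W(\sigma(t),2N+2\delta j)\big),\qquad0\le j\le N+1.
\]
Let $\cB(\sigma)$ be the set of all $\frac1N\sum_{t=1}^N\beta^t$, where $\beta^t$ is a mean center of the $t$-th chain. We claim that
\begin{equation}\label{e:step1}
\|\beta-\beta'\|_{W(\sigma(0),N)}\le C\qquad\text{if }d(\sigma,\sigma')\le r,\ \beta\in\cB(\sigma),\ \beta'\in\cB(\sigma').
\end{equation}
Take $s$ from (H1), so $|s|\le r$. If $t$ and $t+s$ lie in $[1,N]$, then
\[
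P_{j-1}(\sigma,t)\le P_j(\sigma',t+s)\le P_{j+1}(\sigma,t).
\]
The sets of relators in the chain $P_j(\sigma,t)$ lie between $W(\sigma(0),N)$ and $W(\sigma(0),7\delta N)$. So $v(P_{N+1}(\sigma,t))\le14\delta MN$ by \eqref{e:diam}. By Lemma \ref{l:center}, the $t$-th term of $\beta$ and the $(t+s)$-th term of $\beta'$ differ by at most $11\sqrt{\delta M}$ on $W(\sigma(0),N)$. At most $r$ terms of each sum remain unmatched. By \eqref{e:diam} they contribute at most $\frac rN\sqrt{2MN}=\sqrt{2M}$. This proves \eqref{e:step1}.

\emph{Step 2.} Let $\cA(\sigma)$ be the set of all mean centers of the chain
\[
P_j(\sigma)=\Big(\bigcup_{d(\sigma,\sigma'')\le jR}\cB(\sigma''),\ W(\sigma(0),(j+1)R)\Big),\qquad0\le j\le n+1.
\]
By \eqref{e:step1} we have $v(P_{n+1}(\sigma))\le4C^2$. If $d(\sigma,\sigma')\le R$, then $P_{j-1}(\sigma)\le P_j(\sigma')\le P_{j+1}(\sigma)$, and Lemma \ref{l:center} gives the required bound. The assignment is equivariant because all choices of centers were allowed.
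\end{proof}

\subsection{Proof of the Main Theorem}

Put $c=M+\kappa+1$, $R=100c$ and $\eps=1/100$. Fix $\ell$ and $\cA$ as in Proposition \ref{p:stable}, and note that $L\geq40R$. For $\Theta\in W(\sigma(0),R/4)$ define
\[
u(\sigma,\Theta)=\sup_{\alpha\in\cA(\sigma)}\big(1-\|\alpha_\Theta\|_\infty\big).
\]
For $\theta>0$, let $\cM_\theta(x,\xi)$ be the set of relators $\Theta$ such that, for some $\sigma\in\Sigma(x,\xi)$, the number $u(\sigma,\Theta)$ is defined and exceeds $\theta$. There are countably many segments, so $\cM_\theta$ is natural. Its members are not trees, since a tree has only one side.

Say that $\sigma$ \textbf{sees} a vertex or relator $A$ if $d(A,\sigma(0))\le R/4$ and $d(A,\sigma)\le M+1$. By Lemma \ref{l:omega}(3), $\sigma$ sees $\Theta$ whenever $u(\sigma,\Theta)>0$.

\begin{lem}\label{l:transfer}
Let $\gamma,\gamma',o,x,m,m'$ be as in {\rm(H2)}. Suppose that $\sigma'$ follows $\gamma'$ and sees $A$, where $d(x,A)\geq m'+2L$. Then $d(o,A)\geq m+L$. Moreover, there is $t\geq L$ with $|t-d(o,A)|\le R$ such that every segment $\sigma$ following $\gamma$ at time $t$ satisfies $d(\sigma,\sigma')\le R$ and $d(A,\sigma(0))\le R/4$.
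\end{lem}

\begin{proof}
Let $\sigma'$ follow $\gamma'$ at time $t'$. Then $t'\geq m'+2L-R/2$. Choose $i$ with $d(A,\sigma'(i))\le M+1$, so that $|i|\le R/3$. Put $t=t'-m'+m+i\geq m+2L-R$. By (H2), $d(\sigma,\sigma')\le|i|+4\kappa$ and $d(\gamma(t),\sigma'(i))\le2\kappa$. All the assertions follow.
\end{proof}

Together with (H3) and Proposition \ref{p:stable}, this gives, for all $o,x\in V$,
\begin{equation}\label{e:transfer}
\Theta\in\cM_{\theta+\eps}(x,\xi),\quad d(x,\Theta)\geq m'+2L\quad\Longrightarrow\quad\Theta\in\cM_\theta(o,\xi),\quad d(o,\Theta)\geq m+L.
\end{equation}

\begin{lem}\label{l:density}
The members of $\cM_{2\eps}(o,\xi)$ are contained in the $c$-neighborhood of any ray from $o$ to $\xi$. At most $MR/\eps$ of them have any given distance from $o$.
\end{lem}

\begin{proof}
The first assertion follows from (H3) and Lemma \ref{l:omega}(3). Let $\Theta_1,\Theta_2,\dots$ be members at the same distance from $o$, witnessed by segments $\sigma_1,\sigma_2,\dots$. These follow a ray at times differing by at most $R/2+4\kappa+2$. Hence $d(\sigma_1,\sigma_j)\le3R/4$ and $\Theta_j\in W:=W(\sigma_1(0),R)$. Fix $\alpha\in\cA(\sigma_1)$. By Proposition \ref{p:stable}, $1-\|\alpha_{\Theta_j}\|_\infty>\eps$ for every $j$. On the other hand, if $p$ is a lift of $\sigma_1$, then
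\[
\sum_{\Theta\in W}\big(1-\|\alpha_\Theta\|_\infty\big)\le\sum_{p'}\alpha(p')\,\#\{\Theta\in W:\omega_\Theta(p,p')\neq0\}\le MR.\qedhere
\]
\end{proof}

Let $Z_1$ be the set of $\xi\in\partial Y$ such that $\cM_{10\eps}(x,\xi)$ is infinite for some $x$, and let $Z_2=\partial Y\setminus Z_1$. Both sets are invariant and Borel.

\begin{prop}\label{p:Z1}
The relation $E_G|Z_1$ is hyperfinite.
\end{prop}

\begin{proof}
We apply Lemma \ref{l:marks} to the admissible set of relators which are not trees. Take $\Lambda=3L$ and
\[
\cM(x,\xi)=\{\Theta\in\cM_{5\eps}(x,\xi):d(x,\Theta)\geq3L\},\qquad\cM^-=\cM_{9\eps}(o,\xi),\qquad\cM^+=\cM_{2\eps}(o,\xi).
\]
By Lemma \ref{l:density} some $\cM_{10\eps}(x,\xi)$ is unbounded, so $\cM^-$ is infinite by \eqref{e:transfer}. The rest of (a) is Lemma \ref{l:density}. If $d(x,\gamma)\le2c$, then (H2) gives $m'\le3c$ and $|x|-4c\le m\le|x|$. The second inclusion in (b) now follows from \eqref{e:transfer}. The first follows from \eqref{e:transfer} with $o$ and $x$ interchanged.
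\end{proof}

Call $\sigma$ \textbf{settled} if $u(\sigma,\Theta)\le1/10$ for every $\Theta\in W(\sigma(0),R/4)$.

\begin{lem}\label{l:vote}
One can assign $G$-equivariantly to each settled segment $\sigma$ a nonempty finite set $Q_\sigma$ of vertices seen by $\sigma$, with the following property. If $\sigma,\sigma'$ are settled and $d(\sigma,\sigma')\le R$, then $Q_\sigma$ and $Q_{\sigma'}$ agree on $B(\sigma(0),R/4)\cap B(\sigma'(0),R/4)$.
\end{lem}

\begin{proof}
Choose a lift $p$ of $\sigma$ and an average $\alpha\in\cA(\sigma)$. For each $\Theta\in W(\sigma(0),R/4)$, choose $p_\Theta$ in the support of $\alpha$ whose side of $\Theta$ has mass at least $9/10$. Put
\[
\zeta=p-\sum_{\Theta\in W(\sigma(0),R/4)}\omega_\Theta(p,p_\Theta).
\]
By Lemma \ref{l:omega}(3), this is a finite chain supported in the $(M+1)$-neighborhood of $\sigma$. Let $Q_\sigma$ be the set of vertices of its support that lie in $B(\sigma(0),R/4)$.

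Since $\partial\zeta=\sigma(L)-\sigma(-L)$, the support contains a path between the ends of $\sigma$. Some vertex of this path has distance $L$ from $\sigma(-L)$, and that vertex is within $2M+2$ of $\sigma(0)$. So $Q_\sigma\neq\emptyset$.

Let $p',\alpha',p'_\Theta,\zeta'$ be any such data for $\sigma'$. Let $e$ be an edge with an endpoint in both balls. For each relator $\Theta\ni e$ we have $\|\alpha_\Theta-\alpha'_\Theta\|_2\le\eps$, so $p_\Theta$ and $p'_\Theta$ are on the same side. Hence $\omega_\Theta(p,p_\Theta)-\omega_\Theta(p',p'_\Theta)=\omega_\Theta(p,p')$, and Lemma \ref{l:omega}(2) gives
\[
\zeta(e)-\zeta'(e)=p(e)-p'(e)-\sum_{\Theta\ni e}\omega_\Theta(p,p')(e)=0.
\]
This proves the stated property. The case $\sigma'=\sigma$ shows that $Q_\sigma$ is independent of the choices, hence equivariant.
\end{proof}

\begin{prop}\label{p:Z2}
The relation $E_G|Z_2$ is hyperfinite.
\end{prop}

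\begin{proof}
For $\xi\in Z_2$, let $Q'(x,\xi)$ be the union of the sets $Q_\sigma$ over all settled $\sigma\in\Sigma(x,\xi)$. Take a ray $\gamma$ from any vertex $o$ to $\xi$, and segments $\sigma_t\in\Sigma(o,\xi)$ following it at the times $t\geq L$. Since $\cM_{10\eps}(o,\xi)$ is finite, there is $t_0$ such that $\sigma_t$ is settled for all $t\geq t_0$. The set
\[
Q^*=\bigcup_{t\geq t_0}Q_{\sigma_t}\subset Q'(o,\xi)
\]
is infinite, meets each ball in a finite set, and lies in a bounded neighborhood of $\gamma$. By Lemmas \ref{l:transfer} and \ref{l:vote}, $Q'(x,\xi)\setminus Q^*$ is bounded for every $x$. As $o$ was arbitrary, any two of the sets $Q'(x,\xi)$ agree with each other, and with $Q^*$, outside a bounded set.

Let $Q(x,\xi)=Q'(x,\xi)\setminus B(x,n)$, where $n$ is least such that this set meets each ball in a finite set. Then $Q$ is natural and $Q(x,\xi)\triangle Q^*$ is finite. Lemma \ref{l:comm} applies.
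\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general} and of the Main Theorem]
Combine Propositions \ref{p:Z1}, \ref{p:Z2} and \ref{p:dst}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:complex}]
Let $X$ be the $1$-skeleton, and take the boundaries of the triangles as relators. Then $Y=X$. Contractibility gives asphericity. The isoperimetric inequality makes $D$ finite and $Y$ hyperbolic \cite[Theorem III.H.2.9]{BH}. The common stabilizer of two triangles has a subgroup of finite index fixing their vertices, so the action is weakly acylindrical. Apply Theorem \ref{t:general}.
\end{proof}

\section{Small cancellation and sharpness}

\subsection{Graphical small cancellation}

Assume that the labeling of $\Gamma$ is reduced: distinct oriented edges with the same initial vertex have distinct labels. Two paths in $\Gamma$ are \textbf{equivalent} if a label-preserving automorphism of $\Gamma$ takes one to the other. A \textbf{piece} is a path having the same label as an inequivalent path. The condition $Gr(p)$ says that no homotopically nontrivial closed path is a concatenation of fewer than $p$ pieces.

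The condition $T(q)$ forbids the following configuration for $3\le k<q$: a cyclic sequence $(e_i,e_i')_{i\in\mathbb Z/k}$ of pairs of distinct oriented edges with a common initial vertex, where $e_i'$ and $e_{i+1}$ are inequivalent and have the same label. Note that $T(3)$ is vacuous.

Corollary \ref{c:sc} follows from the Main Theorem and the next proposition. Much of this proposition is known in various settings \cite{Oll,Gru,GS,OP,CCGHO,Gui}. We give a proof covering all the cases we need, using a dual form of the diagram reductions of Ollivier and Gruber.

\begin{prop}\label{p:sc}
Let $\Gamma$ satisfy $Gr(p)$ and $T(q)$, where $(p,q)\in\{(6,3),(4,4),(3,6)\}$. Then the components of $\Gamma$ embed in $X$, the presentation is aspherical, and $D(n)=O(n^2)$.
\end{prop}

\begin{proof}
A \emph{picture} is a finite graph in the sphere, whose vertices and edges we call nodes and arcs, with the following data. Each arc is transversely oriented and labeled by an oriented edge of $X$. Each node carries a label-preserving map $f$ from a component of $\Gamma$ to $X$, and a closed path in that component whose image is read around the node.

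A \emph{framed picture} has in addition an unlabeled simple cycle, the frame, which bounds a face. The nodes on the frame are \emph{outer}. Their paths are read from one frame edge to the other and need not be closed. In either kind of picture, the chains read at all the nodes sum to zero.

The following moves decrease the number of arcs.
\begin{enumerate}
\item If an arc joins distinct nodes, not both outer, and its two ends correspond to equivalent edges of $\Gamma$, contract it. After applying an automorphism, the maps of the two nodes agree and their paths can be spliced.
\item If both ends of a loop correspond to the same edge $e$ of $\Gamma$, its node reads $\pi_1e\pi_2e^{-1}\pi_3$. Delete the loop and split the node into nodes reading $\pi_1\pi_3$ and $\pi_2$.
\item If the path of a node backtracks across two distinct consecutive arcs, detach them from the node and join them to each other.
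\end{enumerate}
The moves preserve the maps and the endpoints of the paths at outer nodes. We discard isolated inner nodes and, in framed pictures, components disjoint from the frame.

Consider a connected picture in which no arc is a loop and no move applies. Merge arcs which bound bigons. Each resulting arc represents a piece, provided that distinct outer nodes map to distinct relators. Inner nodes carry cyclically reduced paths, so they have degree at least $p$. Faces bounded only by arcs have length at least $q$, by $T(q)$. Since $1/p+1/q=1/2$, Euler's formula for a connected graph in the sphere reads
\begin{equation}\label{e:euler}
\sum_{v}\Big(1-\frac{\deg v}p\Big)+\sum_{F}\Big(1-\frac{|\partial F|}q\Big)=2.
\end{equation}

\emph{Embedding.} If a component does not embed, van Kampen's lemma gives a framed picture with a single outer node whose path is not closed. Take one with the fewest arcs. If it had a loop, the side of the loop away from the frame would be a framed picture with one outer node and fewer arcs. The path read between the ends of the loop would then be closed, and move (2) would apply because the labeling is reduced. So there are no loops. Merge arcs and delete the frame. In \eqref{e:euler}, at most one node and one face contribute positively, each less than $1$. This is a contradiction.

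From now on, move (2) applies to every loop.

\emph{Asphericity.} Attach a disc to $X$ along each closed path in each relator. The resulting complex is simply connected, so $\bigoplus Z_1(\Theta)\to Z_1(X)$ is onto. An element $(z_\Theta)$ of the kernel comes from a $2$-cycle of this complex. By the Hurewicz theorem it comes from a map of a sphere, hence from an unframed picture \cite{BP}. Here $z_\Theta$ is the sum of the cycles read at the nodes whose map has image $\Theta$. The moves preserve these sums. When no move applies, any remaining component contradicts \eqref{e:euler}. So the picture becomes empty and every $z_\Theta$ is zero.

\emph{Area.} Add to $\Gamma$ an isolated edge for each unused label. This changes neither the hypotheses nor areas, and now every elementary path lies in a relator. Let $z=\pi_1\cdots\pi_n$ be closed, with $\pi_i\subset\Theta_i$. If $\Theta_i=\Theta_j$ for some $i<j$, then $z$ is a sum of two closed paths made of $j-i$ and $n-j+i$ elementary paths. By induction we may therefore assume that the $\Theta_i$ are distinct.

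Take a framed picture with $n$ outer nodes reading the $\pi_i$, and apply the moves as long as possible. Each $\pi_i$ changes by a cycle in $\Theta_i$, so the area of $z$ is at most the number of remaining nodes. Merge arcs, and subdivide each frame edge into $q$ edges. We obtain a connected plane graph with outer boundary of length $qn$, whose interior vertices have degree at least $p$ and whose bounded faces have length at least $q$. By the area theorem \cite[Theorem V.6.2]{LS}, the number of vertices of such a graph is at most a constant times the square of its boundary length.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{prop}\label{p:sharp}
Consider the three conditions: the presentation is aspherical; $D(n)<\infty$ for all $n$; the components of $\Gamma$ are finite. For any two of them there is a presentation satisfying both, with $S$ finite and $Y$ hyperbolic, such that $G\curvearrowright\partial Y$ is not hyperfinite.
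\end{prop}

\begin{proof}
Let $T_1,T_2$ be the Bruhat--Tits trees of $\mathrm{PGL}_2(\mathbb Q_5)$ and $\mathrm{PGL}_2(\mathbb Q_{13})$. There is a torsion-free lattice $G$ in the product of these groups which projects injectively to each factor and acts freely and transitively on the vertices of $T_1\times T_2$ \cite{Moz}. The stabilizer of a vertex of $T_1$ is a nonabelian free group preserving the visual probability measure on $\partial T_1=\mathbb P^1(\mathbb Q_5)$. Each nontrivial element fixes at most two points, so this action is essentially free. Hence $G\curvearrowright\partial T_1$ is not hyperfinite \cite[Proposition 2.5]{JKL}.

The $1$-skeleton $X$ of $T_1\times T_2$ is a Cayley graph of $G$, and the squares form a basis of $Z_1(X)$. Let $v$ and $e$ range over the vertices and edges of $T_1$, and $B$ over the balls of $T_2$. Take as relators the $1$-skeleta of one of the following families:
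\begin{itemize}
\item[(i)] the sets $e\times T_2$;
\item[(ii)] the squares and the sets $\{v\}\times B$;
\item[(iii)] the sets $e\times B$.
\end{itemize}
In each case, orbit representatives form a graphical presentation of $G$, and the projection $Y\to T_1$ is an equivariant quasi-isometry. Systems (i) and (ii) are aspherical, while (ii) and (iii) have finite components. In (i) and (iii), a closed path made of $n$ elementary paths lies in $T\times B$ for some ball $B$ and some subtree $T\subset T_1$ with at most $n$ edges. Thus $D(n)\le n$.
\end{proof}

\section{Acylindrical actions up to null sets}

A relation is \textbf{$\mu$-hyperfinite} if it is hyperfinite on a $\mu$-conull Borel set. We use the theorem of Kaimanovich and Elek in the form \cite[Theorem 1.1]{CGMT}. It says that if a locally finite Borel graph is not $\mu$-hyperfinite, then its restriction to some Borel set of positive measure has positive isoperimetric constant. This constant is the infimum of $\mu(\partial B)/\mu(B)$ over non-null Borel sets $B$ inducing finite components, where $\partial B$ is the outer vertex boundary.

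The next proof compares entropy with spectral radius, in the spirit of Avez \cite{Ave}.

\begin{lem}\label{l:entropy}
Let a countable group $G$ act by Borel maps on a standard Borel space, and let $C$ be a Borel subset. Suppose that for distinct $x,x'\in C$, only finitely many $g\in G$ satisfy $gx,gx'\in C$. Then $E_G|C$ is $\mu$-hyperfinite for every Borel probability measure $\mu$ on $C$.
\end{lem}

\begin{proof}
We may assume that $\mu$ is nonatomic and quasi-invariant. Let $\rho(y,x)$ be its Radon--Nikodym cocycle, the mass of $y$ relative to $x$. For a finite symmetric set $F\subset G$ containing $1$, join distinct $x,y\in C$ if $y\in Fx$ and $|F|^{-1}\le\rho(y,x)\le|F|$.

Suppose that the lemma fails. Increasing unions preserve $\mu$-hyperfiniteness, so one of these graphs is not $\mu$-hyperfinite. After shrinking $C$ and normalizing $\mu$, we may assume that its isoperimetric constant is positive. Equivalently, in almost every component the $\rho$-mass of the boundary of a finite set is at least a fixed positive multiple of the mass of the set; see \cite[Section 1]{CGMT}.

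Put $k(x,y)=\min\{1,\rho(y,x)\}/(2|F|)$ for adjacent $x,y$, and give the remaining probability to $k(x,x)$. This Markov kernel is lazy and reversible with respect to $\mu$. By Cheeger's inequality there is $\lambda<1$ such that the symmetric kernel $a(x,y)=k(x,y)\rho(y,x)^{-1/2}$ has $\ell^2$-norm at most $\lambda$ on almost every component.

Choose Borel labels $s(x,y)\in F$ with $s(x,y)x=y$, $s(y,x)=s(x,y)^{-1}$ and $s(x,x)=1$. Let $(x_i)_{i\in\mathbb Z}$ be the stationary chain, and put $s_i=s(x_{i-1},x_i)$. For $w\in F^n$, let $P(w)$ be the probability that $(s_1,\dots,s_n)=w$, and let $P(w\mid x)$ be this probability given $x_0=x$. The word $w$ and the point $x$ determine $x_n$; write $\rho_w(x)=\rho(x_n,x)$. By the Markov property,
\[
I_n:=\mathbb E\log\frac{P(w\mid x_0)}{P(w)}=H(s_1,\dots,s_n)-nH(s_1\mid x_0).
\]

The chain is transient, so the past labels $s_0,s_{-1},\dots$ almost surely determine infinitely many $g$ with $gx_0\in C$. By hypothesis they determine $x_0$, and they do so measurably by the Lusin--Souslin theorem. Thus the entropy rate $H(s_1\mid s_0,s_{-1},\dots)$ is at most $H(s_1\mid x_0)$, and $I_n=o(n)$.

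Define a symmetric kernel on $C^2$ by
\[
b\big((x,x'),(y,y')\big)=\sqrt{a(x,y)a(x',y')}
\]
if $s(x,y)=s(x',y')$, and by $0$ otherwise. Its norm is at most $\lambda$ on almost every component. Indeed, bound the square root by $\frac12(a(x,y)+a(x',y'))$. For $f\geq0$ put $f_1(x)=(\sum_{x'}f(x,x')^2)^{1/2}$. By Cauchy--Schwarz, the first summand contributes at most $\frac12\langle af_1,f_1\rangle\le\frac\lambda2\|f\|^2$ to $\langle bf,f\rangle$. The second is symmetric.

By hypothesis, the components of $b$ off the diagonal are finite. If $\nu$ is the conditional measure of $\mu^2$ on such a component, then $\langle b^n\sqrt\nu,\sqrt\nu\rangle\le\lambda^n$. Integrating over components gives the first inequality below. The others are Cauchy--Schwarz and Jensen:
\begin{align*}
\lambda^n&\geq\sum_{w\in F^n}\Big(\int P(w\mid x)^{1/2}\rho_w(x)^{1/4}\,d\mu(x)\Big)^2\\
&\geq\Big(\mathbb E\Big[\Big(\frac{P(w)}{P(w\mid x_0)}\Big)^{1/2}\rho(x_n,x_0)^{1/4}\Big]\Big)^2
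\geq\exp\Big(-I_n+\tfrac12\mathbb E\log\rho(x_n,x_0)\Big).
\end{align*}
The last expectation vanishes by reversibility. So $I_n\geq n\log(1/\lambda)$, a contradiction.
\end{proof}

We now split the boundary according to whether some pattern recurs, as in \cite{DJK,MS}.

\begin{proof}[Proof of Theorem \ref{t:measure}]
By acylindricity, choose $L\geq100\kappa$ and $N$ such that for each segment $\sigma$, at most $N$ elements $g$ satisfy $d(\sigma,g\sigma)\le30\kappa$. In particular, the set of segments is admissible. Let $\Sigma^j(x,\xi)$ be the set of segments within $3j\kappa$ of a member of $\Sigma(x,\xi)$. By (H2) and (H3), for $0\le j\le3$ and all $o,x\in V$,
\begin{equation}\label{e:shift}
\sigma\in\Sigma^j(x,\xi),\ \ d(x,\sigma)\geq(o,\xi)_x+L\quad\Longrightarrow\quad\sigma\in\Sigma^{j+1}(o,\xi),\ \ d(o,\sigma)\geq(x,\xi)_o+L/2.
\end{equation}

For a $G$-orbit $\tau$ of segments, let $Z_\tau$ be the set of $\xi$ such that $\tau\cap\Sigma^1(x,\xi)$ is infinite for some $x$. We apply Lemma \ref{l:marks} to $Z_\tau$ with $c=13\kappa$, $\Lambda=2L$ and
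\[
\cM(x,\xi)=\{\sigma\in\tau\cap\Sigma^3(x,\xi):d(x,\sigma)\geq2L\},\quad\cM^-=\tau\cap\Sigma^2(o,\xi),\quad\cM^+=\tau\cap\Sigma^4(o,\xi).
\]
Each member of $\cM^+$ is pointwise within $13\kappa$ of $\gamma(t+\cdot)$ for some $t$, and at most $N$ members share the same $t$. The rest of (a), and (b), follow from \eqref{e:shift} and (H2) as in Proposition \ref{p:Z1}. So $E_G|Z_\tau$ is hyperfinite.

Let $Z$ be the complement of $\bigcup_\tau Z_\tau$. Fix $o\in V$ and $\eps>0$. For $\xi\in Z$, every set $\tau\cap\Sigma^1(o,\xi)$ is finite. We can therefore choose finite sets $F_\tau\subset\tau$ such that
\[
C=\{\xi\in Z:\tau\cap\Sigma^1(o,\xi)\subset F_\tau\text{ for all }\tau\}
\]
satisfies $\mu(Z\setminus C)<\eps$.

Let $\xi,\xi'\in C$ be distinct. By hyperbolicity there is $k$ with $\min\{(x,\xi)_o,(x,\xi')_o\}\le k$ for all $x\in V$. Choose $\sigma\in\Sigma(o,\xi)$ and $\sigma'\in\Sigma(o,\xi')$ at distance at least $k+L$ from $o$, and let $\tau,\tau'$ be their orbits. By \eqref{e:shift} with $o$ and $x$ interchanged, every $x$ satisfies $\sigma\in\Sigma^1(x,\xi)$ or $\sigma'\in\Sigma^1(x,\xi')$. If $g\xi,g\xi'\in C$, taking $x=g^{-1}o$ gives $g\sigma\in F_\tau$ or $g\sigma'\in F_{\tau'}$. Segments have finite stabilizers, so there are finitely many such $g$.

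By Lemma \ref{l:entropy}, $E_G$ is hyperfinite on $C$ minus a null set. Let $\eps$ tend to $0$ along a sequence and apply Proposition \ref{p:dst}(3).
\end{proof}

\end{document}
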